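\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\newcommand{\db}{\bar\partial}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\title{Hodge numbers of almost K\"ahler manifolds depend on the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holt, Piovani and Tomassini asked whether the dimension of the space of $d$-harmonic $(p,q)$-forms on a compact almost K\"ahler manifold is determined by the almost complex structure. This is known in real dimension four, and on the boundary of the Hodge diamond. We show that it fails in every other dimension and bidegree. For a single almost complex structure, the numbers can drop from those of a full Hodge decomposition to the least values allowed by the Lefschetz operator. In bidegree $(1,1)$, counterexamples exist arbitrarily close to every compact K\"ahler manifold of complex dimension at least three with $h^{1,1}\geq 2$. The Dolbeault harmonic forms behave in the same way in these examples.
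\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Kodaira--Spencer problem}
Let $(X,J)$ be a compact connected almost complex manifold of real dimension $2n$, and let $\omega$ be the fundamental form of a Hermitian metric. The metric is \emph{almost K\"ahler} if $d\omega=0$. Write $\db$ for the component of $d$ of bidegree $(0,1)$. There are two natural spaces of harmonic $(p,q)$-forms,
\begin{equation*}
\cH^{p,q}_{d}=\ker\Delta_d\cap\Omega^{p,q},\qquad
\cH^{p,q}_{\db}=\ker\Delta_{\db}\cap\Omega^{p,q},
\end{equation*}
whose dimensions we denote by $h^{p,q}_d(J,\omega)$ and $h^{p,q}_{\db}(J,\omega)$. On a K\"ahler manifold both are equal to the Hodge number $h^{p,q}(X)$, whatever the K\"ahler metric.

Kodaira and Spencer asked whether $h^{p,q}_{\db}$ is independent of the metric for non-integrable $J$ as well \cite[Problem 20]{Hir54}. Holt and Zhang showed that it is not: on the Kodaira--Thurston manifold $h^{0,1}_{\db}$ varies, even among almost K\"ahler metrics \cite{HZ22a,HZ22b}. Taking products gives examples in higher dimensions. The survey \cite{Zha22} asks for examples on other manifolds, and for the behaviour of the Hodge numbers in higher dimensions.

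On almost K\"ahler manifolds the numbers $h^{p,q}_d$ are much closer to the classical ones. Cirici and Wilson \cite{CW20} proved that they have the symmetries of a Hodge diamond, satisfy hard Lefschetz, and obey $\sum_{p+q=k}h^{p,q}_d\leq b_k$. They do not depend on the almost K\"ahler metric when $p$ or $q$ is $0$ or $n$ \cite{HPT22}. If $n=2$, the only other number is given by a form of the Hodge index theorem, $h^{1,1}_d=b^-+1$ (see \cite{HZ22a} and \cite[Theorem 3.4]{Hol22}). Further positive results for left-invariant metrics are proved in \cite{HPT22}, where the general problem is stated.

\begin{ques}[{Holt--Piovani--Tomassini \cite[Question 1.2]{HPT22}}]\label{ques}
On a compact almost K\"ahler manifold, does $h^{p,q}_d(J,\omega)$ take the same value for all almost K\"ahler metrics $\omega$ compatible with $J$?
\end{ques}

\subsection{The main result}
We answer Question \ref{ques} in all dimensions and bidegrees. Throughout, manifolds are connected and closeness refers to the $C^\infty$ topology. The dimension of a complex manifold means its complex dimension, and $h^{p,q}(X)$ always refers to the given integrable structure $J_0$.

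\begin{thrmx}\label{thrm product}
Let $Y$ be a compact K\"ahler manifold of dimension $n-1\geq2$. Let $(J_0,\omega_0)$ be a product K\"ahler structure on $X=Y\times\mathbb{P}^1$, and let $U\subset X$ be a non-empty open set. There are an almost complex structure $J$ and a symplectic form $\omega_1\in[\omega_0]$, arbitrarily close to $J_0$ and $\omega_0$ and equal to them outside $U$, with the following properties.
\begin{itemize}
\item Both $\omega_0$ and $\omega_1$ are almost K\"ahler metrics for $J$.
\item For all $0\leq p,q\leq n$,
\begin{equation*}
h^{p,q}_d(J,\omega_0)=h^{p,q}_{\db}(J,\omega_0)=h^{p,q}(X).
\end{equation*}
\item For all $0\leq p,q\leq n$,
\begin{equation*}
h^{p,q}_d(J,\omega_1)=h^{p,q}_{\db}(J,\omega_1)=h^{|p-q|,0}(X).
\end{equation*}
\end{itemize}
\end{thrmx}

The two metrics are at opposite extremes. For $\omega_0$, harmonic forms of pure type span the whole cohomology. For $\omega_1$, the general lower bound $h^{p,q}_d\geq h_d^{|p-q|,0}$ of Lemma \ref{lem basic} is attained in every bidegree.

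\begin{exmple}
Let $Y$ be the blow-up of $\mathbb{P}^2$ at $k\geq0$ points. On the simply connected six-manifold $Y\times\mathbb{P}^1$, the numbers $h^{1,1}_d$ and $h^{1,1}_{\db}$ fall from $k+2$ to $1$. So the variation is not bounded in terms of the dimension.
\end{exmple}

Taking for $Y$ a complex torus, we find that the known cases of invariance are the only ones.

\begin{thrmx}\label{thrm classification}
Let $0\leq p,q\leq n$. The number $h^{p,q}_d$ is independent of the almost K\"ahler metric on every compact almost complex $2n$-manifold if and only if
\begin{equation*}
n\leq 2,\qquad\text{or}\qquad p\in\{0,n\},\qquad\text{or}\qquad q\in\{0,n\}.
\end{equation*}
For each $n\geq3$, one almost complex structure on $T^{2n-2}\times S^2$ gives a counterexample in all the other bidegrees at once.
\end{thrmx}

In bidegree $(1,1)$ no product structure is needed.

\begin{thrmx}\label{thrm general}
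Let $(X,J_0,\omega_0)$ be a compact K\"ahler manifold of dimension $n\geq3$ with $h^{1,1}(X)\geq2$, and let $U\subset X$ be a non-empty open set. There are $J$ and $\omega_1\in[\omega_0]$, arbitrarily close to $J_0$ and $\omega_0$ and equal to them outside $U$, such that $\omega_0,\omega_1$ are almost K\"ahler metrics for $J$ and
\begin{equation*}
h^{1,1}_{\db}(J,\omega_0)\geq h^{1,1}_d(J,\omega_0)\geq2,\qquad
h^{1,1}_{\db}(J,\omega_1)=h^{1,1}_d(J,\omega_1)=1.
\end{equation*}
\end{thrmx}

\begin{rmk}
Neither hypothesis can be dropped. For $n=2$ both numbers equal $b^-+1$ \cite{HZ22a,Hol22}. If $h^{1,1}(X)=1$, upper semicontinuity shows that both equal $1$ for all almost K\"ahler structures near $(J_0,\omega_0)$.
\end{rmk}

We obtain $J$ by changing $J_0$ along a field of complex lines, chosen so that the relevant $\omega_0$-harmonic forms keep their type. The argument then has three parts.
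\begin{itemize}
\item When a K\"ahler metric moves in its class, the primitive representative of a primitive class moves by the solution of a linear $\partial\db$-equation. Producing pointwise primitive representatives from such an equation is a technique of \cite{DN06}; for the Laplace equation that it becomes in bidegree $(1,1)$, see \cite{Xia18}.
\item A pointwise computation shows that the solution operator is non-local. We can therefore alter the harmonic forms at finitely many points while leaving the metric unchanged near them. This gives $\omega_1$.
\item When $n\geq3$, a harmonic form can survive a suitable deformation of $J_0$ near those points only if it satisfies an algebraic condition there. The primitive $\omega_1$-harmonic $(p,q)$-forms with $p,q\geq1$ violate this condition.
\end{itemize}

Section \ref{sec prel} collects the background and defines the deformation. Section \ref{sec main} contains the proofs and some complements.

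\section{Preliminaries}\label{sec prel}

\subsection{Harmonic forms on almost K\"ahler manifolds}
Let $L=\omega\wedge\cdot$ and let $\Lambda$ be its adjoint. A form $\alpha$ of degree $k\leq n$ is \emph{primitive} if $L^{n-k+1}\alpha=0$, or equivalently if $\Lambda\alpha=0$. The following facts are known \cite{CW20,HPT22,Zha22}.

\begin{lem}\label{lem basic}
On a compact almost K\"ahler $2n$-manifold:
\begin{enumerate}
\item $\cH^{p,q}_d\subset\cH^{p,q}_{\db}$;
\item $h^{p,q}_d=h^{q,p}_d=h^{n-p,n-q}_d$ and $h^{p,q}_{\db}=h^{n-p,n-q}_{\db}$;
\item if $\alpha$ is closed, primitive and of pure type, then every $L^j\alpha$ is $d$-harmonic;
\item $\cH^{r,0}_d$ is the space of closed $(r,0)$-forms, and $h^{p,q}_d\geq h^{|p-q|,0}_d$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), split $d\alpha=0$ and $d^*\alpha=0$ into bidegrees. Part (2) follows from conjugation and the Hodge star. If $\alpha$ is as in (3) and has degree $k$, then $L^j\alpha=0$ for $j>n-k$. For $j\leq n-k$, Weil's formula says that $*L^j\alpha$ is a constant multiple of the closed form $L^{n-k-j}\alpha$. This proves (3). Finally, $(r,0)$-forms are primitive, and for $q\leq p\leq n$ the map $L^q$ is injective on forms of degree $p-q$. So (4) follows from (2) and (3).
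\end{proof}

\subsection{Analytic tools}\label{sec tools}
We use the Hodge theory of compact K\"ahler manifolds freely \cite{Voi07}. In particular $\db^*=-i[\Lambda,\partial]$, the Lefschetz components of a harmonic form are harmonic, and the harmonic representative of a primitive class is primitive. We also need the following standard results on a compact manifold.

\begin{enumerate}
\item[(F1)] The harmonic representative of a de Rham class depends continuously on the Riemannian metric, and smoothly on the parameter in a smooth family of metrics \cite[Chapter 7]{Kod86}.
\item[(F2)] A $d$-harmonic form that vanishes on a non-empty open set vanishes identically \cite{AKS62}.
\item[(F3)] The Green operator of a self-adjoint elliptic differential operator is a classical pseudodifferential operator, with the inverse principal symbol. A classical pseudodifferential operator $T$ of order two is bounded from $C^{2,1/2}$ to $C^0$. Let $\sigma$ be its principal symbol, let $y$ be coordinates centred at $x_0$, and let $\chi$ be a cut-off function in the chart, equal to $1$ near $x_0$. For a real covector $\zeta\neq0$,
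\begin{equation*}
\lim_{\lambda\to+\infty}\lambda^{-2}\,T\big(\chi e^{i\lambda\zeta\cdot y}\big)(x)=
\begin{cases}\sigma(x_0,\zeta)&\text{if }x=x_0,\\ 0&\text{if }x\notin\supp\chi.\end{cases}
\end{equation*}
See \cite[Chapters 7 and 13]{Tay11}.
\end{enumerate}

\subsection{Deformations along a line field}\label{sec deform}
Let $(X,J_0,\omega_0)$ be a compact K\"ahler manifold. We call a basis $\theta_1,\dots,\theta_n$ of the $(1,0)$-forms at a point \emph{unitary} if the K\"ahler form there is $i\sum\theta_j\wedge\bar\theta_j$. The dual basis is written $e_1,\dots,e_n$.

Fix a non-empty open set $U$ and a smooth unit $(1,0)$-vector field $e$ on $U$. At points of $U$ we use only unitary bases with $e_n=e$. Then $\theta:=\theta_n$ and the span of $\theta_1,\dots,\theta_{n-1}$ do not depend on the basis. On forms over $U$ define
\begin{equation*}
C=\bar\theta\wedge\iota_e,\qquad \bar C=\theta\wedge\iota_{\bar e}.
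\end{equation*}
These are derivations of bidegrees $(-1,1)$ and $(1,-1)$. Since $C\omega_0=0$, the operator $C$ commutes with $L$. It also preserves the total degree, so it preserves primitivity and the Lefschetz decomposition.

\begin{defn}
Let $f\in C^\infty_c(U,\mathbb{R})$ with $|f|<1$. Let $A_f$ be the real automorphism of the exterior algebra bundle given by
\begin{equation*}
A_f\theta=\theta+f\bar\theta,\qquad A_f\theta_j=\theta_j\quad(j<n),
\end{equation*}
and by the identity outside $U$. We denote by $J_f$ the almost complex structure whose $(p,q)$-forms are the images under $A_f$ of those of $J_0$.
\end{defn}

Note that
\begin{equation}\label{eq derivative A}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}A_{\varepsilon f}=f(C+\bar C).
\end{equation}

\begin{lem}\label{lem split}
Let $\beta$ be a real $(1,1)$-form for $J_0$. Suppose that on $\supp f$ the vector $e$ is an eigenvector of $\beta$ with respect to $\omega_0$. Then $\beta$ has type $(1,1)$ for $J_f$. If $\beta$ is positive for $J_0$, it is positive for $J_f$.
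\end{lem}

\begin{proof}
On $\supp f$ we have $\beta=b\,i\theta\wedge\bar\theta+\beta'$, where $\beta'$ involves only $\theta_j,\bar\theta_j$ with $j<n$. The claims follow from $A_f\beta'=\beta'$ and $A_f(\theta\wedge\bar\theta)=(1-f^2)\,\theta\wedge\bar\theta$.
\end{proof}

\section{Variation of the Hodge numbers}\label{sec main}

We keep the notation of Section \ref{sec deform}. Bidegrees and the operators $\partial,\db$ refer to $J_0$ unless another structure is named.

\subsection{A pointwise lemma}
We work at one point of $U$. For a complex covector $\zeta=\sum\xi_j\theta_j+\sum\eta_j\bar\theta_j$, put
\begin{equation*}
\xi=\sum\xi_j\theta_j,\quad \eta=\sum\eta_j\bar\theta_j,\quad
v=\sum\eta_je_j,\quad w=\sum\xi_j\bar e_j,\quad Q(\zeta)=\sum\xi_j\eta_j .
\end{equation*}
None of these depends on the unitary basis. If $\zeta$ is real and non-zero, then $\eta_j=\bar\xi_j$ and $Q(\zeta)>0$. For a form $\gamma$ at the point, define
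\begin{equation*}
\tau_\gamma(\zeta)=\xi\wedge\eta\wedge\iota_w\iota_v\gamma .
\end{equation*}
This is a form-valued polynomial of degree four in $\zeta$.

\begin{lem}\label{lem pointwise}
Let $p,q\geq1$ and $p+q\leq n$, and let $\gamma\neq0$ be a primitive $(p,q)$-form. There are finitely many non-zero real covectors $\zeta_l$ and complex numbers $c_l$ such that
\begin{equation*}
\sum_l c_l\,\zeta_l\otimes\zeta_l=0,\qquad
\sum_l c_l\,\frac{C\tau_\gamma(\zeta_l)}{Q(\zeta_l)}\neq0 .
\end{equation*}
\end{lem}

\begin{proof}
Suppose not. Then $\zeta\otimes\zeta\mapsto C\tau_\gamma(\zeta)/Q(\zeta)$ extends to a linear map on symmetric tensors. Hence there is a form-valued quadratic polynomial $R$ with $C\tau_\gamma=QR$ on real covectors, and therefore on complex ones. In particular, $C\tau_\gamma$ vanishes on the complex quadric $\{Q=0\}$.

Let $\zeta$ lie on this quadric and write $\tau=\tau_\gamma(\zeta)$. From $\xi\wedge\tau=0$ we get $\xi\wedge\iota_e\tau=\xi_n\tau$, so that
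\begin{equation*}
\xi\wedge C\tau=-\xi_n\,\bar\theta\wedge\tau .
\end{equation*}
Since $\xi(w)=0$ and $\eta(w)=Q(\zeta)=0$, we have $\iota_w\tau=0$. Also $\bar\theta(w)=\xi_n$. Thus
\begin{equation*}
0=\iota_w(\xi\wedge C\tau)=-\xi_n^2\,\tau .
\end{equation*}
As $n\geq2$, the quadric is irreducible, and it is not contained in $\{\xi_n=0\}$. So $\tau_\gamma$ vanishes on the whole quadric.

The primitive $(p,q)$-forms with this last property form a $U(n)$-invariant complex subspace. The subspace is proper, because for
\begin{equation*}
\gamma'=\theta_1\wedge\dots\wedge\theta_p\wedge\bar\theta_{p+1}\wedge\dots\wedge\bar\theta_{p+q},
\qquad \zeta=\theta_{p+1}+\bar\theta_1
\end{equation*}
we have $Q(\zeta)=0$ and
\begin{equation*}
\tau_{\gamma'}(\zeta)=\pm\,\theta_2\wedge\dots\wedge\theta_{p+1}\wedge\bar\theta_1\wedge\bar\theta_{p+2}\wedge\dots\wedge\bar\theta_{p+q}\neq0 .
\end{equation*}
The primitive $(p,q)$-forms are an irreducible representation of $U(n)$. Hence the subspace is zero, which contradicts $\gamma\neq0$.
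\end{proof}

\subsection{Moving the K\"ahler metric}
The quotient $\tau_\gamma/Q$ governs the first variation of a primitive harmonic form.

\begin{lem}\label{lem variation}
Let $\omega$ be a K\"ahler metric on $(X,J_0)$, and let $\gamma$ be a primitive $\omega$-harmonic $(p,q)$-form. For a smooth real function $\psi$ and small $t$, let $\gamma_t$ be the representative of $[\gamma]$ that is harmonic for $\omega+t\,i\partial\db\psi$. Then
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}\gamma_t=T_\gamma\psi ,
\end{equation*}
where $T_\gamma$ is a classical pseudodifferential operator of order two. Its principal symbol at $x$, in an $\omega$-unitary basis, is $-\tau_{\gamma(x)}(\zeta)/Q(\zeta)$.
\end{lem}

\begin{proof}
A dot denotes the derivative at $t=0$, which exists by (F1). The K\"ahler class is constant, so $\gamma_t$ has type $(p,q)$ and $\Lambda_t\gamma_t=0$. Therefore $\dot\gamma$ is exact and of pure type, and
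\begin{equation*}
\Lambda\dot\gamma=-\dot\Lambda\gamma .
\end{equation*}
Since $\partial\dot\gamma=\db\dot\gamma=0$, the K\"ahler identity gives $\db^*\dot\gamma=i\partial\Lambda\dot\gamma$, and then
\begin{equation*}
\Delta_{\db}\dot\gamma=-i\partial\db\Lambda\dot\gamma=i\partial\db(\dot\Lambda\gamma).
\end{equation*}
Exact forms are orthogonal to harmonic forms. So, with $G$ the Green operator of $\Delta_{\db}$,
\begin{equation*}
\dot\gamma=G\,i\partial\db(\dot\Lambda\gamma)=:T_\gamma\psi .
\end{equation*}

For a metric $i\sum g_{jk}\theta_j\wedge\bar\theta_k$ one has $\Lambda=-i\sum(g^{-1})_{kj}\,\iota_{\bar e_k}\iota_{e_j}$. Thus, if $\partial\db\psi=\sum\psi_{jk}\theta_j\wedge\bar\theta_k$ in an $\omega$-unitary basis, then
\begin{equation*}
\dot\Lambda\gamma=i\sum\psi_{kj}\,\iota_{\bar e_k}\iota_{e_j}\gamma .
\end{equation*}
This is a second order differential operator in $\psi$, with symbol $-i\,\iota_w\iota_v\gamma$. The symbols of $i\partial\db$ and $G$ are $-i\,\xi\wedge\eta\wedge\cdot$ and $1/Q$. The product of the three is $-\tau_\gamma/Q$.
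\end{proof}

\begin{prop}\label{prop metric}
There is a finite set $S\subset U$, and there are arbitrarily small $\varphi\in C^\infty_c(U\setminus S,\mathbb{R})$, such that $\omega_1=\omega_0+i\partial\db\varphi$ is a K\"ahler metric with the following property. If $\gamma$ is a primitive $\omega_1$-harmonic $(p,q)$-form with $p,q\geq1$, and $C\gamma$ vanishes on $S$, then $\gamma=0$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $S$ and $\varphi$.}
Let $N=\dim H^*(X,\mathbb{C})$, and take $N+1$ disjoint non-empty open subsets of $U$. By (F2) and finite dimensionality, each contains a finite set on which no non-zero $\omega_0$-harmonic form vanishes identically. Let $S$ be the union of these $N+1$ sets.

Put $\Phi=C^\infty_c(U\setminus S,\mathbb{R})$ and $\omega_\varphi=\omega_0+i\partial\db\varphi$. Let $\mathcal{N}\subset\Phi$ be any sufficiently small open neighbourhood of $0$ for the $C^\infty$ topology. For $\varphi\in\mathcal{N}$ the form $\omega_\varphi$ is K\"ahler, and by (F1)
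\begin{equation}\label{eq many points}
\text{a non-zero $\omega_\varphi$-harmonic form is non-zero at $N+1$ or more points of $S$.}
\end{equation}

For $p,q\geq1$ with $p+q\leq n$, let $P^{p,q}\subset H^{p,q}(X)$ be the primitive cohomology of the class $[\omega_0]$. For $a\in P^{p,q}$ let $\gamma_{a,\varphi}$ be the $\omega_\varphi$-harmonic representative. Consider the linear maps
\begin{equation*}
M^{p,q}_\varphi:P^{p,q}\longrightarrow\bigoplus_{x\in S}\textstyle\bigwedge^{p-1,q+1}T^*_xX,\qquad
a\longmapsto\big(C\gamma_{a,\varphi}(x)\big)_{x\in S}.
\end{equation*}
Choose $\varphi\in\mathcal{N}$ for which the sum of their ranks is maximal. We must show that each of them is injective. Suppose that $M=M^{p,q}_\varphi$ kills a class $a\neq0$. Write $\gamma=\gamma_{a,\varphi}$, and let $T_\gamma$ be the operator of Lemma \ref{lem variation} for the metric $\omega_\varphi$.

\emph{Step 2: a consequence of maximality.}
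We claim that
\begin{equation}\label{eq image}
\big(C\,T_\gamma\psi(x)\big)_{x\in S}\in\im M
\end{equation}
for every $\psi\in\Phi$. When $\varphi$ is replaced by $\varphi+t\psi$ with $t$ small, none of the ranks decreases and their sum does not increase. So $M_t=M^{p,q}_{\varphi+t\psi}$ has constant rank $r$. Choose $b_1,\dots,b_r$ such that the $Mb_j$ are a basis of $\im M$. For small $t\neq0$ the vectors $t^{-1}M_ta,\,M_tb_1,\dots,M_tb_r$ are linearly dependent. Letting $t\to0$ proves (\ref{eq image}).

By linearity, (\ref{eq image}) holds for complex valued $\psi$. It also holds for any $\psi\in C^\infty_c(U,\mathbb{C})$ whose $2$-jet vanishes on $S$. Indeed, cutting off such a $\psi$ at distance $\delta$ from $S$ changes it by $O(\delta)$ in $C^2$ and by $O(1)$ in $C^3$, hence by $O(\delta^{1/2})$ in $C^{2,1/2}$. We can then pass to the limit by (F3).

\emph{Step 3: oscillating test functions.}
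Let $x_0\in S$ be a point with $\gamma(x_0)\neq0$, and recall that $\omega_\varphi=\omega_0$ near $x_0$. Take $\zeta_l$ and $c_l$ from Lemma \ref{lem pointwise}, applied to $\gamma(x_0)$. Choose $y$ and $\chi$ as in (F3), with $\supp\chi\subset U$ and $S\cap\supp\chi=\{x_0\}$. Set
\begin{equation*}
\psi_\lambda=\lambda^{-2}\chi\sum_l c_l\big(e^{i\lambda\zeta_l\cdot y}-1-i\lambda\,\zeta_l\cdot y\big).
\end{equation*}
Since $\sum c_l\zeta_l\otimes\zeta_l=0$, the $2$-jet of $\psi_\lambda$ vanishes on $S$, so (\ref{eq image}) applies to $\psi_\lambda$. The non-oscillating terms of $\psi_\lambda$ tend to zero in $C^\infty$ as $\lambda\to+\infty$. By (F3) and Lemma \ref{lem variation}, $C\,T_\gamma\psi_\lambda$ tends to zero on $S\setminus\{x_0\}$, while
\begin{equation*}
C\,T_\gamma\psi_\lambda(x_0)\longrightarrow-\sum_l c_l\,\frac{C\tau_{\gamma(x_0)}(\zeta_l)}{Q(\zeta_l)}\neq0 .
\end{equation*}
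Thus $\im M$ contains a non-zero vector of the summand indexed by $x_0$. By (\ref{eq many points}) there are at least $N+1$ such points $x_0$. Hence $\dim\im M\geq N+1>\dim P^{p,q}$, which is absurd.
\end{proof}

\subsection{Moving the almost complex structure}
Next we compute the first obstruction, in the usual sense of deformation theory, to extending a harmonic form along the family $J_{\varepsilon f}$.

\begin{lem}\label{lem obstruction}
Let $f\in C^\infty_c(U,\mathbb{R})$, and let $\omega$ be a K\"ahler metric on $(X,J_0)$ equal to $\omega_0$ on $\supp f$. For all sufficiently small $\varepsilon\neq0$, the form $\omega$ is almost K\"ahler for $J_{\varepsilon f}$, and
\begin{equation*}
h^{p,q}_{\db}(J_{\varepsilon f},\omega)\leq
\dim\big\{\gamma\in\cH^{p,q}_d(J_0,\omega)\ :\ \partial\db(f\,C\gamma)=0\big\}.
\end{equation*}
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem split}. Use $A_{\varepsilon f}$ to transport the $\db$-operator and the $\db$-Laplacian of $(J_{\varepsilon f},\omega)$ to the $(p,q)$-forms of $J_0$. We obtain smooth families of operators $D_\varepsilon$ and $\Box_\varepsilon$, with $\Box_\varepsilon$ elliptic and
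\begin{equation*}
D_\varepsilon=\pi^{p,q+1}\,A_{\varepsilon f}^{-1}\,d\,A_{\varepsilon f},\qquad D_0=\db .
\end{equation*}
Since $J_0$ is integrable, (\ref{eq derivative A}) and a comparison of bidegrees give
\begin{equation}\label{eq derivative D}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}D_\varepsilon\gamma
=\pi^{p,q+1}\big[d,f(C+\bar C)\big]\gamma=\partial(f\,C\gamma)-f\,C\partial\gamma .
\end{equation}

Suppose that $\dim\ker\Box_\varepsilon\geq r$ along a sequence of non-zero $\varepsilon\to0$. In each of these kernels choose $r$ forms that are orthonormal for a fixed $L^2$ product. The elliptic estimates for $\Box_\varepsilon$ are uniform in $\varepsilon$. So along a subsequence the forms converge in $C^\infty$ to $r$ orthonormal elements of $\ker\Box_0=\cH^{p,q}_d(J_0,\omega)$.

Let $\gamma_\varepsilon\to\gamma$ be one of these $r$ sequences. From $D_\varepsilon\gamma_\varepsilon=0$ and $\db^2=0$ we get
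\begin{equation*}
\db\Big(\frac{D_\varepsilon-D_0}{\varepsilon}\,\gamma_\varepsilon\Big)=0 .
\end{equation*}
In the limit, (\ref{eq derivative D}) and $\partial\gamma=0$ yield $\db\partial(f\,C\gamma)=0$. Hence the space in the statement has dimension at least $r$.
\end{proof}

The assumption $n\geq3$ enters in the next statement.

\begin{prop}\label{prop main}
Assume that $n\geq3$, and let $\omega_1=\omega_0+i\partial\db\varphi$ be as in Proposition \ref{prop metric}. There is $f\in C^\infty_c(U,\mathbb{R})$ such that, for all sufficiently small $\varepsilon\neq0$, both $\omega_0$ and $\omega_1$ are almost K\"ahler for $J=J_{\varepsilon f}$, and for all $p,q$,
\begin{equation*}
h^{p,q}_{\db}(J,\omega_0)\leq h^{p,q}(X),\qquad
h^{p,q}_{\db}(J,\omega_1)\leq h^{|p-q|,0}(X).
\end{equation*}
\end{prop}

\begin{proof}
Let $V=U\setminus\supp\varphi$. This is an open neighbourhood of $S$ on which $\omega_1=\omega_0$. Put
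\begin{equation*}
K^{p,q}=\big\{\gamma\in\cH^{p,q}_d(J_0,\omega_1)\ :\ C\gamma=0\text{ on }V\big\}.
\end{equation*}
Let $\gamma\in K^{p,q}$ have Lefschetz decomposition $\gamma=\sum_{k}L^k\gamma_k$ with respect to $\omega_1$. Here $k\geq\max(0,p+q-n)$, and $\gamma_k$ is primitive and harmonic of type $(p-k,q-k)$. On $V$ the operator $C$ preserves the Lefschetz decomposition, so each $C\gamma_k$ vanishes on $V$. By Proposition \ref{prop metric}, $\gamma_k=0$ unless $k=\min(p,q)$. Therefore
\begin{equation}\label{eq K}
\dim K^{p,q}\leq h^{|p-q|,0}(X).
\end{equation}

We next choose distinct points $x_1,\dots,x_m\in V$, and a real $(1,1)$-form $u_j$ at each $x_j$, so that for all $p$, all $q\leq n-2$ and all $\gamma\in\cH^{p,q}_d(J_0,\omega_1)$,
\begin{equation}\label{eq tests}
u_j\wedge C\gamma(x_j)=0\ \text{ for all }j\quad\Longrightarrow\quad\gamma\in K^{p,q}.
\end{equation}
We add the points one at a time. Suppose that some $\gamma\notin K^{p,q}$ satisfies the conditions chosen so far. Then $C\gamma\neq0$ on a non-empty open subset of $V$, so $C\gamma(x)\neq0$ at a point $x\in V$ not yet used. This form has bidegree $(p-1,q+1)$, and both entries are at most $n-1$. Hence $\theta_k\wedge\bar\theta_l\wedge C\gamma(x)\neq0$ for some $k,l$, and so $u\wedge C\gamma(x)\neq0$ for some real $(1,1)$-form $u$. Adding $(x,u)$ lowers the dimension of the space of solutions, so the process stops.

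Now take $f\in C^\infty_c(V,\mathbb{R})$ with
\begin{equation*}
f(x_j)=0,\qquad df(x_j)=0,\qquad i\partial\db f(x_j)=u_j\qquad(1\leq j\leq m).
\end{equation*}
Lemma \ref{lem obstruction} applies to both metrics. For $\omega_0$ it gives the first inequality. At $x_j$ we have $i\partial\db(f\,C\gamma)=u_j\wedge C\gamma$. So for $\omega_1$ the lemma, together with (\ref{eq tests}) and (\ref{eq K}), gives the second inequality whenever $q\leq n-2$.

If $q\geq n-1$, then $n-q\leq1\leq n-2$. The duality in Lemma \ref{lem basic}(2) reduces this case to the previous one and leaves $|p-q|$ unchanged.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thrm product}]
Write $\omega_0=\omega_Y+\kappa$, where $\kappa$ is the area form of $\mathbb{P}^1$. After shrinking $U$, choose the unit field $e$ tangent to the factor $\mathbb{P}^1$. Take $\omega_1$ and $J$ from Propositions \ref{prop metric} and \ref{prop main}. They are as close to $\omega_0$ and $J_0$ as we wish, and agree with them outside $U$. By Proposition \ref{prop main} and Lemma \ref{lem basic}(1), only the lower bounds for $h^{p,q}_d$ remain to be proved.

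The automorphism $A_{\varepsilon f}$ fixes the forms pulled back from $Y$, so these have the same type for $J$ as for $J_0$. The form $\kappa$ has type $(1,1)$ for $J$ by Lemma \ref{lem split}. The Riemannian metric of $(J,\omega_0)$ is the orthogonal sum of the metric of $Y$ and a metric along the fibres $\mathbb{P}^1$ with area form $\kappa$. Thus, for a form $\alpha$ on $Y$,
\begin{equation*}
*\alpha=(*_Y\alpha)\wedge\kappa,\qquad *(\alpha\wedge\kappa)=*_Y\alpha .
\end{equation*}
If $\alpha$ is harmonic on $Y$, it follows that $\alpha$ and $\alpha\wedge\kappa$ are $d$-harmonic for $(J,\omega_0)$. Hence
\begin{equation*}
h^{p,q}_d(J,\omega_0)\geq h^{p,q}(Y)+h^{p-1,q-1}(Y)=h^{p,q}(X).
\end{equation*}

Holomorphic $r$-forms on $Y$ pull back to closed forms of type $(r,0)$ for $J$. By Lemma \ref{lem basic}(4),
\begin{equation*}
h^{p,q}_d(J,\omega_1)\geq h^{|p-q|,0}(Y)=h^{|p-q|,0}(X). \qedhere
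\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm classification}]
If $p$ or $q$ lies in $\{0,n\}$, invariance follows from parts (2) and (4) of Lemma \ref{lem basic}. For $n\leq2$ the only other case is $h^{1,1}_d=b^-+1$ \cite[Theorem 3.4]{Hol22}.

Let $n\geq3$, and apply Theorem \ref{thrm product} to a complex torus $Y$ of dimension $n-1$. Let $1\leq p,q\leq n-1$. By symmetry we may assume that $r=p-q\geq0$, so $0\leq r\leq n-2$. Since $p\leq n-1$, hard Lefschetz shows that $L^{q-1}$ is injective on $H^{r+1,1}(X)$. Therefore
\begin{equation*}
h^{p,q}(X)\geq h^{r+1,1}(X)=(n-1)\binom{n-1}{r+1}+h^{r,0}(X)>h^{r,0}(X).
\end{equation*}
This says that $h^{p,q}_d(J,\omega_0)>h^{p,q}_d(J,\omega_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm general}]
Since $h^{1,1}(X)\geq2$, there is a real primitive $\omega_0$-harmonic $(1,1)$-form $\beta\neq0$. Consider the open subset of $U$ on which the number of distinct eigenvalues of $\beta$ is maximal. There the eigenspaces locally form smooth subbundles. After shrinking $U$, we may thus choose $e$ to be a field of unit eigenvectors of $\beta$. Take $\omega_1$ and $J$ from Propositions \ref{prop metric} and \ref{prop main}.

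By Lemma \ref{lem split}, $\beta$ has type $(1,1)$ for $J$. It is closed and satisfies $\beta\wedge\omega_0^{n-1}=0$. By Lemma \ref{lem basic}(3), the independent forms $\beta$ and $\omega_0$ are $d$-harmonic for $(J,\omega_0)$, so $h^{1,1}_d(J,\omega_0)\geq2$. On the other hand,
\begin{equation*}
1\leq h^{1,1}_d(J,\omega_1)\leq h^{1,1}_{\db}(J,\omega_1)\leq h^{0,0}(X)=1. \qedhere
\end{equation*}
\end{proof}

\subsection{Further remarks}
Let $J,\omega_0,\omega_1$ be as in the proof of Theorem \ref{thrm product}.

\subsubsection{The segment between the two metrics}
The forms $\omega_t=(1-t)\omega_0+t\omega_1$ are almost K\"ahler for $J$ when $t$ lies in an open interval containing $[0,1]$. Their $\db$-Laplacians are a real analytic family of Fredholm operators $W^{2,2}\to L^2$. In such a family the dimension of the kernel takes its minimal value outside a discrete set. Combining this with parts (1) and (4) of Lemma \ref{lem basic}, we get
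\begin{equation*}
h^{p,q}_d(J,\omega_t)=h^{p,q}_{\db}(J,\omega_t)=h^{|p-q|,0}(X)
\end{equation*}
for all but finitely many $t\in[0,1]$. So, with $J$ and the symplectic class fixed, the Hodge numbers are not even locally constant at $\omega_0$.

\subsubsection{Classes of pure type}
Following Li and Zhang \cite{LZ09}, let $H^{p,q}_J$ be the space of de Rham classes that contain a closed form of type $(p,q)$ for $J$. It does not involve a metric. In our example these spaces span $H^*(X,\mathbb{C})$, and $H^{1,1}_J$ contains all of $H^{1,1}(X)$. Nevertheless, the only classes whose $(J,\omega_1)$-harmonic representative has type $(1,1)$ are the multiples of $[\omega_1]$. In particular, a closed $(1,1)$-form with primitive class need not be cohomologous to any primitive $(1,1)$-form. On a K\"ahler manifold, a single Laplace equation produces such a form.

\end{document}
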